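\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{theo}[prop]{Theorem}
\newtheorem{defi}[prop]{Definition}
\newtheorem{remark}[prop]{Remark}
\newcommand{\abbr}[1]{\textsc{\lowercase{#1}}}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\SN}{\mathbb S_N}
\newcommand{\Sp}{\mathbb S}
\newcommand{\bx}{\mathbf x}
\newcommand{\by}{\mathbf y}
\newcommand{\bz}{\mathbf z}
\newcommand{\bu}{\mathbf u}
\newcommand{\bv}{\mathbf v}
\newcommand{\bg}{\mathbf g}
\newcommand{\bm}{\mathbf m}
\newcommand{\bn}{\mathbf n}
\newcommand{\bd}{\mathbf d}
\newcommand{\BB}{\mathbf B}
\newcommand{\BW}{\mathbf W}
\newcommand{\HJ}{H_{\mathbf J}}
\newcommand{\bs}{\boldsymbol\sigma}
\newcommand{\bt}{\boldsymbol\tau}
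\newcommand{\bxs}{\bx_\star}
\newcommand{\qs}{q_\star}
\newcommand{\qo}{q_o}
\newcommand{\Es}{E_\star}
\newcommand{\Gs}{G_\star}
\newcommand{\sv}{\mathsf v}
\newcommand{\sA}{\mathsf A}
\newcommand{\sM}{\mathsf M}
\newcommand{\se}{\mathsf e}
\newcommand{\err}{\mathsf{Err}}
\newcommand{\ind}{\mathbf 1}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\bc}{\beta_c^{\rm stat}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Spherical spin glass dynamics via log-concavity]
{Dynamics for spherical spin glasses:\\ Gibbs initial conditions via log-concavity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 82C44; Secondary 82C31, 60H10, 60K35}

\begin{abstract}
We give a short proof of the theorem of Dembo and Subag on the thermodynamic limit of Langevin dynamics for spherical mixed $p$-spin models, started from a Gibbs measure in the replica-symmetric (\abbr{RS}) phase or, for generic mixtures, in the strictly one-step replica-symmetry-breaking ($1$-\abbr{RSB}) phase. Given finitely many Gibbs samples, the law of the disorder is strongly log-concave, so dynamical observables concentrate at every temperature. Gaussian integration by parts then produces the limit equations, and a convex comparison locates the critical point at the center of the initial band. The proof uses no Kac--Rice formula and no earlier derivation of the dynamical equations.
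\end{abstract}

\maketitle

\section{Introduction}

On time intervals that stay bounded as the dimension $N$ grows, the Langevin dynamics of a spherical spin glass is described by a closed system of integro-differential equations. This paper is about that system when the starting point is drawn from a Gibbs measure, and is therefore strongly correlated with the disorder.

Fix $1<r_\star<\bar r\le\infty$ and coefficients $b_p\ge0$, not all zero, with $\limsup_p b_p^{1/p}\le 1/\bar r$. Let $\HJ$ be the smooth centered Gaussian field on $\{\bx\in\R^N:|\bx|<\bar r\sqrt N\}$ with
\[
\E[\HJ(\bx)\HJ(\by)]=N\nu(\bx\cdot\by/N),\qquad \nu(r):=\sum_{p\ge2}b_p^2r^p .
\]
The mixture $\nu$ is \emph{generic} if $\sum 1/p$ diverges both over the even and over the odd $p$ with $b_p>0$. Let $f'$ be locally Lipschitz on $[0,r_\star^2)$, with $(r_\star^2-r)f'(r)\to\infty$ as $r\uparrow r_\star^2$. This covers the confining potentials $f_\ell(r)=\ell(r-1)^2+f_0(r)$ of \cite{DS25}. For $\beta>0$ we study
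\begin{equation}\label{diffusion}
\bx_t=\bx_0-\int_0^t f'(|\bx_u|^2/N)\,\bx_u\,du-\beta\int_0^t\nabla\HJ(\bx_u)\,du+\BB_t .
\end{equation}
Here $\bx_0$ is drawn from the Gibbs measure, which has density $Z^{-1}e^{-2\beta_0\HJ}$ with respect to the uniform probability on $\SN:=\{|\bx|=\sqrt N\}$, and $\BB$ is a Brownian motion independent of $(\HJ,\bx_0)$. The quantities of interest are
\[
C_N(s,t):=\frac{\bx_s\cdot\bx_t}N,\quad \chi_N(s,t):=\frac{\bx_s\cdot\BB_t}N,\quad
H_N(s):=-\frac{\HJ(\bx_s)}N,\quad q_N(s):=\frac{\bx_s\cdot\bxs}N,
\]
the last one for a point $\bxs$ to be specified.

The Parisi formula \cite{Tal06,Chen} states that $\frac1N\E\log Z$ converges to the minimum of
\begin{equation}\label{parisi}
\mathcal P(\zeta):=2\beta_0^2\Big(\nu(1)-\int\nu\,d\zeta\Big)+\frac12\int_0^{\hat q}\frac{dx}{\hat\zeta(x)}+\frac12\log(1-\hat q),
\qquad \hat\zeta(x):=\int_x^1\zeta([0,r])\,dr,
\end{equation}
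over probability measures $\zeta$ supported in $[0,\hat q]$ for some $\hat q<1$. By \cite[Prop.~2.1]{Tal06}, the unique minimizer $\zeta_P$ is supported on the maximizers in $[0,1)$ of
\[
\phi_P(x):=4\beta_0^2\nu(x)-\int_0^x(x-u)\,\hat\zeta_P(u)^{-2}\,du .
\]
In the \abbr{RS} phase $\beta_0\le\bc$ one has $\zeta_P=\delta_0$, and the limit is $2\beta_0^2\nu(1)$. The model is $1$-\abbr{RSB} if $\zeta_P=m\delta_0+(1-m)\delta_{\qo}$ with $m,\qo\in(0,1)$, and \emph{strictly} so if in addition $0$ and $\qo$ are the only maximizers of $\phi_P$ in $[0,\qo]$.

For $\beta_0=0$ the limit equations were predicted in \cite{CHS,CK} and proved for finite mixtures in \cite{BDG}. For \abbr{RS} initial conditions they were predicted in \cite{BBM,BFP}. Dembo and Subag \cite{DS25} proved them for \abbr{RS} and for generic strictly $1$-\abbr{RSB} initial conditions, and theirs is the only proof we know of. It first replaces the Gibbs sample by a conditioning of the disorder. This step rests on \cite{DS24}, and at low temperature on a pure state decomposition around critical points, a Kac--Rice formula and complexity estimates. It then approximates the conditioned model by finite mixtures, and adapts to these the stochastic analysis of \cite{BDG,DS21}. We reprove their theorem by working directly under the joint law of the disorder and the Gibbs samples.

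\subsection{Gibbs distributed $\bx_0$ and the limiting dynamics}
We first recall the parameters and the equations of \cite{DS25}.

\begin{defi}[parameters]\label{def:par}
Put $\gamma:=2\beta_0$. In the \abbr{RS} phase let $\sv(x,y):=\gamma\nu(y)$. In the $1$-\abbr{RSB} phase let $\qs:=\sqrt{\qo}$ and $\vec V:=(E,\Es,\Gs,\qo)$, where\footnote{The ground state energy $\Es$ is taken positive. This is the sign required by the conditioning $\HJ(\bxs)=-N\Es$ in \cite{DS25}.}
\begin{gather*}
\Es:=-\lim_{N\to\infty}\frac1N\min_{\qs\SN}\HJ,\qquad
\Gs:=\frac1{\gamma(1-\qo)}+\gamma(1-\qo)\nu''(\qo),\\
E:=\Es+\gamma\theta(\qo),\qquad \theta(x):=\nu(1)-\nu(x)-(1-x)\nu'(x).
\end{gather*}
Let $\sv(x,y)$ be the linear combination of $\nu(y)$, $\nu(x)$, $x\nu'(x)$ and $(y-x)\nu'(x)$ determined by
\begin{equation}\label{v-cond}
\sv(\qo,1)=E,\qquad \sv(\qo,\qo)=\Es,\qquad \sv_x(\qo,\qo)=\Gs,\qquad \sv_y(\qo,\qo)=0 .
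\end{equation}
\end{defi}

\begin{defi}[limiting dynamics]\label{def:dyn}
Let $C(s,t)=C(t,s)$, $K(s):=C(s,s)$, $C_o(s):=C(s,0)$ and $\mu(s):=f'(K(s))$. Let $R(s,t)=0$ for $t>s$, and $\chi(s,t):=\int_0^tR(s,u)du$. The \emph{$1$-\abbr{RSB} dynamics} $(C,\chi,q,H)$ is given by the continuous solution, on $s\ge t\ge 0$, of
\begin{equation}\label{eqs}
\begin{aligned}
\partial_sR(s,t)&=-\mu(s)R(s,t)+\beta^2\int_t^sR(s,u)\nu''(C(s,u))R(u,t)\,du, &R(t,t)&=1,\\
\partial_sC(s,t)&=-\mu(s)C(s,t)+\beta\sA_C(s,t),\\
K'(s)&=1-2\mu(s)K(s)+2\beta\sA_C(s,s), &K(0)&=1,\\
q'(s)&=-\mu(s)q(s)+\beta\sA_q(s), &q(0)&=\qo .
\end{aligned}
\end{equation}
Here, with $\sv,\sv_x,\sv_y$ evaluated at $(q(s),C_o(s))$,
\begin{equation}\label{A-DS}
\begin{aligned}
\sA_C(s,t)&=\sM_C(s,t)-\beta q(t)\nu''(q(s))L(s)-\beta\nu'(q(s))L(t)+q(t)\sv_x+C_o(t)\sv_y,\\
\sA_q(s)&=\sM_q(s)-\beta\qo\nu''(q(s))L(s)+\qo\sv_x+\qo\sv_y,\\
H(s)&=\sM_H(s)-\beta\nu'(q(s))L(s)+\sv,
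\end{aligned}
\end{equation}
where $L(s):=\nu'(\qo)^{-1}\int_0^sR(s,u)\nu'(q(u))du$ and the memory terms are
\begin{gather*}
\sM_C(s,t):=\beta\int_0^sR(s,u)\nu''(C(s,u))C(u,t)\,du+\beta\int_0^tR(t,u)\nu'(C(s,u))\,du,\\
\sM_q(s):=\beta\int_0^sR(s,u)\nu''(C(s,u))q(u)\,du,\qquad \sM_H(s):=\beta\int_0^sR(s,u)\nu'(C(s,u))\,du .
\end{gather*}
The \emph{\abbr{RS} dynamics} is the same system with $q\equiv L\equiv0$ and without the equation for $q$.
\end{defi}

With $\|\cdot\|_T$ the supremum over times in $[0,T]$, set
\[
\err_{N,T}:=\|C_N-C\|_T\wedge1+\|\chi_N-\chi\|_T\wedge1+\|q_N-q\|_T\wedge1+\|H_N-H\|_T\wedge1,
\]
omitting the third term in the \abbr{RS} phase. Let $\widehat\err_{N,T}$ be the expectation of $\err_{N,T}$ over $\BB$ alone. The following is \cite[Theorem 1.8]{DS25}.

\begin{theo}\label{thm}
Fix finite $\beta,T>0$. In each of the following two cases the limiting dynamics exists and is unique.

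\noindent(a). If $\beta_0\le\bc$, then for every $\delta>0$,
\[
\limsup_{N\to\infty}\frac1N\log\P\big(\widehat\err_{N,T}>\delta\big)<0 .
\]
(b). Let $\nu$ be generic and strictly $1$-\abbr{RSB} at $\beta_0>\bc$. There are a measurable $\bxs=\bxs(\bx_0,\HJ)\in\qs\SN$ and constants $\delta_N\to0$ such that, with probability tending to one, $\nabla\HJ(\bxs)=-G\bxs$ for some $G\in\R$ and
\begin{equation}\label{band}
\big|\big(-\HJ(\bx_0)/N,\ -\HJ(\bxs)/N,\ G,\ q_N(0)\big)-\vec V\big|\le\delta_N .
\end{equation}
For this $\bxs$, we have $\widehat\err_{N,T}\to0$ in probability.
\end{theo}

\begin{remark}
The proof gives an exponential rate for $(C_N,\chi_N,H_N)$ in case (b) as well. Strictness is needed only to make $\bxs$ an exact critical point. We do not revisit the other results of \cite{DS25}, on general conditionings, the limit $\ell\to\infty$ and long-time behavior.
\end{remark}

\subsection{Method and related work}
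The function $\log Z$ is convex in the couplings. Hence their law given any number of Gibbs samples is a log-concave perturbation of a Gaussian law. On the sphere this makes each invariant Lipschitz observable concentrate around a function of the overlaps of the samples. What remains is to compute expectations, which we do by integration by parts.

Several of the ingredients are known. Log-concavity of the disorder given a spin configuration is used, with the Brascamp--Lieb inequality, in Ho's work \cite{Ho} on the free energy of non-convex models; see also \cite{BM}. Obtaining response functions by Gaussian integration by parts is a classical device in physics \cite{Nov}. The form \eqref{A-rep} in which we obtain the equations is the one suggested by the replica computation of \cite{BBM}. We recall one-step equations of this shape from Barrat's notes \cite{Bar}, and claim no priority for them. Lemma \ref{lem:overlap} collects standard facts \cite{GG,Pan}, for which we include short proofs. The description of a pure state by its barycenter goes back to \cite{Tal10,Sub}. The trial order parameter in Lemma \ref{lem:gap} is borrowed from Huang and Sellke \cite{HS}, who use such a bound for a field conditioned to have a critical point.

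The only results on spin glasses that we use without proof are the Parisi formula, as quoted above, and its zero-temperature version \eqref{GS}. These also define the parameters in the theorem.

\subsection{Organization}
Section \ref{sec:red} reduces Theorem \ref{thm} to three propositions. Section \ref{sec:lc} develops the consequences of log-concavity. Section \ref{sec:dyn} derives the limit equations, Section \ref{sec:id} matches them with Definition \ref{def:dyn}, and Section \ref{sec:crit} constructs $\bxs$. Part (a) of the theorem does not use Section \ref{sec:crit}.

\section{Proof of Theorem \ref{thm}: reduction and key steps}\label{sec:red}

\subsection{Notational conventions}
From now on all points of $\R^N$ are divided by $\sqrt N$ and keep their names. Let $\Sp$ be the unit sphere, $\BW:=\BB/\sqrt N$ and $h(\bx):=-\HJ(\sqrt N\bx)/N$. The Gibbs density on $\Sp$ is then $e^{\gamma Nh}/Z$, and
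\begin{equation}\label{sde}
\bx_t=\bx_0+\int_0^t\big[\beta\nabla h(\bx_u)-f'(|\bx_u|^2)\bx_u\big]du+\BW_t .
\end{equation}
Moreover $C_N=\bx_s\cdot\bx_t$, $\chi_N=\bx_s\cdot\BW_t$, $H_N=h(\bx_s)$ and $q_N=\bx_s\cdot\bxs$. We write $\kappa$ for finite constants independent of $N$, and $e^{-\Omega(N)}$ for sequences that decay exponentially. Unless we say otherwise, random variables converge in probability as $N\to\infty$, and $o_\P(1)$ denotes one that tends to zero.

Fix $\rho\in(r_\star,\bar r)$ and a smooth $\vartheta$ equal to $1$ on $[0,r_\star^2]$ and to $0$ on $[\rho^2,\infty)$. Only the values of $h$ on $\{|\bx|\le r_\star\}$ matter, so we may take
\[
h(\bx)=\bg\cdot\varphi(\bx),\qquad \varphi(\bx):=\vartheta(|\bx|^2)\,(b_p\bx^{\otimes p})_{p\ge2},\qquad \bx\in\R^N .
\]
Here $\bg=(\bg^{(p)})_p$, indexed by the $p$ with $b_p>0$, consists of tensors with independent $\mathcal N(0,1/N)$ entries $g_\alpha$. Note that $\varphi(\bx)\cdot\varphi(\by)=\nu(\bx\cdot\by)$ for $|\bx|,|\by|\le r_\star$. Define the rotation invariant norm
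\[
\|\bg\|:=\sum_p p^2\rho^pb_p\max_{\bu_1,\dots,\bu_p\in\Sp}\bg^{(p)}\cdot(\bu_1\otimes\dots\otimes\bu_p).
\]
Comparison with $\sqrt p\sum_i\bz_i\cdot\bu_i$, for independent $\bz_i\sim\mathcal N(0,I/N)$, shows by the Sudakov--Fernique inequality that the $p$-th maximum has mean at most $p^{3/2}$. Since $\rho^pb_p$ decays geometrically,
\begin{equation}\label{norm}
\sup_{\R^N}\big(|h|+|\nabla h|+\|\nabla^2h\|_{\rm op}\big)\le\kappa\|\bg\|,\qquad \|\bg\|\le\kappa|\bg|_{\ell^2},\qquad \E\|\bg\|\le\kappa .
\end{equation}
By Gaussian concentration we can thus fix $M$ such that, for every $\lambda<\infty$,
\begin{equation}\label{tail}
\P(\|\bg\|+\|\BW\|_T>M)=e^{-\Omega(N)},\qquad \sup_N\E\, e^{\lambda(\|\bg\|+\|\BW\|_T)}<\infty .
\end{equation}

Given $\bg$, let $\bs^1=\bx_0,\bs^2,\bs^3,\dots$ be independent Gibbs samples, all independent of $\BW$, with overlaps $Q_{ij}:=\bs^i\cdot\bs^j$. In case (b) we write $i\sim j$ if $Q_{ij}>\qo/2$, and set
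\[
a:=\gamma m,\qquad c:=\gamma(1-\qo),\qquad d(x):=c+a(\qo-x).
\]
For $x\in[0,\qo]$ we have $\gamma\hat\zeta_P(x)=d(x)$, so that
\begin{equation}\label{phi}
\gamma^{-2}\phi_P(x)=\nu(x)+\frac1{a^2}\log\frac{d(x)}{d(0)}+\frac{x}{a\,d(0)} .
\end{equation}
Both $0$ and $\qo$ maximize $\phi_P$. Hence $\phi_P'(\qo)=\phi_P(\qo)=0$, that is,
\begin{equation}\label{stat}
\nu'(\qo)=\frac{\qo}{c\,d(0)},\qquad a\nu(\qo)+c\nu'(\qo)=\frac1a\log\frac{d(0)}c .
\end{equation}
Strictness means that $\phi_P<0$ on $(0,\qo)$.

\subsection{Key steps}
By the \emph{replica equations} we mean \eqref{eqs} with \eqref{A-DS} replaced by
\begin{equation}\label{A-rep}
\begin{aligned}
\sA_C(s,t)&=\sM_C(s,t)+\gamma\big[C_o(t)\nu'(C_o(s))-(1-m)q(t)\nu'(q(s))\big],\\
\sA_q(s)&=\sM_q(s)+\gamma\big[\qo\nu'(C_o(s))+(1-(2-m)\qo)\nu'(q(s))\big],\\
H(s)&=\sM_H(s)+\gamma\big[\nu(C_o(s))-(1-m)\nu(q(s))\big].
\end{aligned}
\end{equation}
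In case (a) we again set $q\equiv0$ and drop its equation.

\begin{prop}\label{prop:dyn}
Every subsequence of $N$ has a further subsequence along which, for some solution of the replica equations on $[0,T]$ and all $\delta>0$,
\begin{equation}\label{conv}
\P\big(\|C_N-C\|_T+\|\chi_N-\chi\|_T+\|H_N-H\|_T>\delta\big)=e^{-\Omega(N)},
\end{equation}
and in case (b) also
\begin{equation}\label{conv-q}
\sup_{s\le T}\big|\bx_s\cdot\bs^2-q(s)\ind_{1\sim2}\big|\to0 .
\end{equation}
\end{prop}

In case (b), define the weight and the barycenter of the state containing $\bx_0$ by
\[
w:=\P(1\sim2\mid\bg,\bs^1)>0,\qquad \bm:=w^{-1}\,\E[\bs^2\ind_{1\sim2}\mid\bg,\bs^1].
\]

\begin{prop}\label{prop:crit}
In case (b), $1/w$ is tight and $\Es=a\nu(\qo)+c\nu'(\qo)$. There is a measurable $\bxs(\bs^1,h)\in\qs\Sp$ which, with probability tending to one, is a critical point of $h$ on $\qs\Sp$, and for which
\[
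|\bxs-\bm|\to0,\qquad h(\bxs)\to\Es,\qquad \bxs\cdot\nabla h(\bxs)\to\qo\Gs .
\]
\end{prop}

\begin{prop}\label{prop:id}
The system of Definition \ref{def:dyn} has at most one solution on $[0,T]$, and every solution of the replica equations solves it.
\end{prop}

\begin{proof}[Proof of Theorem \ref{thm}]
By Propositions \ref{prop:dyn} and \ref{prop:id}, the limiting dynamics exists, is unique, and is the limit along all the subsequences in Proposition \ref{prop:dyn}. So \eqref{conv} and \eqref{conv-q} hold along the full sequence. Since
\[
\widehat\err_{N,T}\le\delta+4\,\P(\err_{N,T}>\delta\mid\bg,\bs^1),
\]
Markov's inequality gives part (a). In case (b),
\[
\sup_{s\le T}|\bx_s\cdot\bm-q(s)|\le w^{-1}\,\E\Big[\ind_{1\sim2}\sup_{s\le T}|\bx_s\cdot\bs^2-q(s)|\ \Big|\ \bg,\BW,\bs^1\Big]\to0,
\]
by \eqref{conv-q} and the tightness of $1/w$. As $|\bxs-\bm|\to0$, we get $\|q_N-q\|_T\to0$, and hence $\widehat\err_{N,T}\to0$. Finally $q_N(0)\to\qo$ and $h(\bx_0)\to H(0)=\gamma[\nu(1)-(1-m)\nu(\qo)]=E$. With Proposition \ref{prop:crit} this gives \eqref{band}, for $\delta_N\to0$ slowly enough.
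\end{proof}

\section{Log-concavity, concentration and overlaps}\label{sec:lc}

Let $\P^{\bs}$ be the conditional law given $\bs=(\bs^1,\dots,\bs^k)$. By Bayes' rule, under $\P^{\bs}$ the density of $\bg$ with respect to its Gaussian law is proportional to
\begin{equation}\label{post}
\exp\Big\{\gamma N\,\bg\cdot\sum_{j\le k}\varphi(\bs^j)-k\log Z(\bg)\Big\}.
\end{equation}
We use this formula for every $\bs\in\Sp^k$. It is log-concave in $\bg$, by H\"older's inequality.

We rely on two classical facts. Suppose that $X\in\R^n$ has a log-concave density with respect to the law of $X'\sim\mathcal N(0,I/N)$. First, every $1$-Lipschitz $F$ satisfies
\begin{equation}\label{BE}
\operatorname{Var}F(X)\le1/N,\qquad \P(|F(X)-\E F(X)|>\delta)\le2e^{-N\delta^2/2},
\end{equation}
by the Bakry--\'Emery criterion \cite[Chapters 4 and 5]{BGL}. Second, every convex $F$ satisfies Harg\'e's inequality \cite[Theorem 1.1]{Har},
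\begin{equation}\label{harge}
\E F(X-\E X)\le\E F(X').
\end{equation}

\begin{lem}\label{lem:lc}
Let $F(\bg,\BW)$ be $1$-Lipschitz for the norm $\|\bg\|+\|\BW\|_T$, and let $\bs,\tilde\bs\in\Sp^k$.

\noindent(a). $\P^{\bs}(|F-\E^{\bs}F|>\delta)\le4e^{-N\delta^2/\kappa}$ for all $\delta>0$.

\noindent(b). $|\E^{\bs}F-\E^{\tilde\bs}F|\le\kappa\sum_j|\bs^j-\tilde\bs^j|$.

\noindent(c). If $F=F(\bg)$ is also convex, then $\E^{\bs}F(\bg-\E^{\bs}\bg)\le\E F(\bg)$.
\end{lem}

\begin{proof}
By Gaussian concentration for $\BW$, which is independent of $(\bg,\bs)$, we may replace $F$ by its average over $\BW$. By \eqref{norm}, $F$ is then $\kappa$-Lipschitz for the $\ell^2$ norm. For a finite mixture, (a) and (c) are \eqref{BE} and \eqref{harge}. For (b), move the linear term of \eqref{post} along the segment from $\bs$ to $\tilde\bs$, which preserves log-concavity. The derivative of the mean of $F$ is $\gamma N\operatorname{Cov}(F,\bg\cdot\bv)$, where $\bv:=\sum_j(\varphi(\tilde\bs^j)-\varphi(\bs^j))$. By \eqref{BE} its absolute value is at most $\kappa|\bv|\le\kappa\sum_j|\bs^j-\tilde\bs^j|$.

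For an infinite mixture, apply this to the truncations $\bg_{\le P}$ at degree $P$, with constants that do not depend on $P$. Let $P\to\infty$ with $N$ and $k$ fixed. Then $\|\bg-\bg_{\le P}\|\to0$ almost surely, and the weights \eqref{post} converge and are bounded by $e^{\kappa kN\|\bg\|}$. The three statements pass to the limit by dominated convergence.
\end{proof}

Call $F_N(\bg,\BW,\bs^1,\dots,\bs^k)$ an \emph{observable} if it is invariant under simultaneous rotations of its arguments and, uniformly in $N$, is bounded and jointly Lipschitz on $\{\|\bg\|+\|\BW\|_T\le M\}$.

\begin{cor}\label{cor:conc}
For any observable there are uniformly bounded, equicontinuous functions $\bar F_N$ of the matrix $Q=(Q_{ij})_{i,j\le k}$ such that $\P(|F_N-\bar F_N(Q)|>\delta)=e^{-\Omega(N)}$ for all $\delta>0$. For $k=1$ the $\bar F_N$ are constants.
\end{cor}

\begin{proof}
By \eqref{tail} we may replace $F_N$ by a truncation of its McShane extension from the above set. The new function is bounded, globally Lipschitz and still invariant. By invariance, $\E^{\bs}F_N$ is a function $\bar F_N(Q)$, and Lemma \ref{lem:lc}(a) gives the bound. For equicontinuity, take as $\bs$ the columns of $Q^{1/2}$, which depend continuously on $Q$, and use Lemma \ref{lem:lc}(b).
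\end{proof}

Let $\Psi(\bg,\BW)$ be $C^1$ in $g_\alpha$, with $\Psi$ and $\partial_\alpha\Psi$ growing at most exponentially in $\|\bg\|$. Gaussian integration by parts against \eqref{post} gives
\begin{equation}\label{ibp}
\E^{\bs}[g_\alpha\Psi]=\frac1N\E^{\bs}[\partial_\alpha\Psi]+\gamma\,\E^{\bs}\Big[\Psi\Big(\sum_{j\le k}\varphi_\alpha(\bs^j)-k\varphi_\alpha(\bs^{k+1})\Big)\Big].
\end{equation}
In particular, for non-random $\bx$ with $|\bx|\le1$,
\begin{equation}\label{mean}
\E^{\bs}h(\bx)=\gamma\sum_{j\le k}\nu(\bx\cdot\bs^j)-\gamma k\,\E^{\bs}\nu(\bx\cdot\bs^{k+1}).
\end{equation}

\begin{lem}\label{lem:overlap}
In case (a), if $\gamma>0$ then $\E\nu(Q_{12})\to0$. In case (b) the following hold.

\noindent(i). $Q_{12}-\qo\ind_{1\sim2}\to0$ and $\P(1\sim2)\to1-m$.

\noindent(ii). For any events $A$ determined by $\bs^1,\dots,\bs^k$,
\[
k\,\P(A,\,1\sim k+1)=(1-m)\P(A)+\sum_{j=2}^k\P(A,\,1\sim j)+o(1).
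\]
(iii). $\P(1\sim2,\ 1\sim3,\ 2\not\sim3)\to0$.
\end{lem}

\begin{proof}
The function $\frac1N\E\log Z$ is convex in $\gamma$, with derivative $\gamma(\nu(1)-\E\nu(Q_{12}))$ by \eqref{mean}. In case (a) it converges to $\gamma^2\nu(1)/2$, at the given $\gamma$ and at all smaller values. Left difference quotients thus give $\limsup\E\nu(Q_{12})\le0$. On the other hand,
\begin{equation}\label{sq}
\E\nu(Q_{12})=\E\,\big|\E[\varphi(\bs^1)\mid\bg]\big|^2\ge0 .
\end{equation}

(i). Fix $p$ with $b_p>0$. As a function of $b_p$, $\frac1N\E\log Z$ is convex with derivative $\gamma^2b_p(1-\E Q_{12}^p)$. With $\zeta_P$ frozen, the limit of this function is at most $\mathcal P(\zeta_P)$, with equality at the given $b_p$. So the derivatives converge to that of \eqref{parisi}, which means $\E Q_{12}^p\to\int x^pd\zeta_P$. For generic $\nu$, these powers and the constants span a dense subspace of $C[-1,1]$, by M\"untz's theorem applied to even and odd parts. Hence the law of $Q_{12}$ tends to $\zeta_P$.

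(ii). For $b_p>0$ let $Y:=\bg^{(p)}\cdot(\bs^1)^{\otimes p}$. By symmetry $\E[Y\mid\bs^1]$ is constant, so $\operatorname{Var}Y\to0$ by Lemma \ref{lem:lc}(a). Evaluating both sides of $\E[Y\ind_A]=\P(A)\E Y+o(1)$ by \eqref{ibp}, we get for $u(x)=x^p$ that
\[
k\,\E[\ind_Au(Q_{1,k+1})]=\P(A)\,\E u(Q_{12})+\sum_{j=2}^k\E[\ind_Au(Q_{1j})]+o(1).
\]
This is trivial for constant $u$, so by density it holds for $u(x)=x$. Now use (i).

(iii). Let $\pi_N$ be the probability in question, and take three groups of $n$ samples. Applying Jensen's inequality once for each group, with probability at least $\pi_N^{n^3}$ all $n^3$ transversal triples have the stated pattern. On that event, by (i), the group averages $\by_1,\by_2,\by_3$ satisfy, up to $o_\P(1)$,
\[
\by_1\cdot(\by_2+\by_3)=2\qo,\qquad \by_2\cdot\by_3=0,\qquad |\by_i|^2\le\qo+1/n .
\]
For $n$ so large that $2\qo>\sqrt2(\qo+1/n)$, this contradicts the Cauchy--Schwarz inequality. Hence $\pi_N\to0$.
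\end{proof}

By (iii), the relation $\sim$ is transitive on any fixed number of samples, with probability tending to one. Let $A_k:=\{1\sim j\text{ for }2\le j\le k\}$ and $D_k:=\{i\not\sim j\text{ for }i<j\le k\}$. Induction on $k$ in (ii), with a union bound in the case of $D_k$, gives
\begin{equation}\label{GG}
\P(A_{k+1}\mid A_k)\to1-\frac mk,\qquad \liminf_N\P(D_k)\ge m^{k-1},\qquad \E(1-w)^k\to\prod_{j=1}^k\Big(1-\frac{1-m}j\Big).
\end{equation}
The last product tends to zero as $k\to\infty$. Since $\E(1-w)^k\ge(1-1/k)^k\,\P(w<1/k)$, it follows that $1/w$ is tight.

\section{Confinement and limit points: proof of Proposition \ref{prop:dyn}}\label{sec:dyn}

\subsection{Confinement}
By It\^o's formula, $K_t:=|\bx_t|^2$ satisfies
\begin{equation}\label{ito}
dK_t=\big[1-2f'(K_t)K_t+2\beta\,\bx_t\cdot\nabla h(\bx_t)\big]dt+2\bx_t\cdot d\BW_t .
\end{equation}
By the growth of $f'$, for fixed $\bg$ the drift of $-\log(r_\star^2-K_t)$ is bounded above. So \eqref{sde} has a unique global solution in $\{|\bx|<r_\star\}$. Choose $1<r_0<r_1<r_\star$ such that the drift in \eqref{ito} is negative when $\|\bg\|\le M$ and $K_t\ge r_0^2$. For $|\bx_t|$ to reach $(r_0+r_1)/2$ by time $T$, the martingale in \eqref{ito} must then oscillate by a fixed positive amount. Its quadratic variation is at most $4r_\star^2T/N$, so this has probability $e^{-\Omega(N)}$.

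Take smooth functions $\mu_N$, supported in a fixed compact set and with $\mu_N,\mu_N'$ uniformly bounded, such that $|\mu_N-f'|\le1/N$ on $[0,r_1^2]$. Replace the drift in \eqref{sde} by
\[
\bd(\bx):=\beta\nabla h(\bx)-\mu_N(|\bx|^2)\bx,\qquad\text{for which}\qquad \sup_{\R^N}\big(|\bd|+\|\nabla\bd\|_{\rm op}\big)\le\kappa(1+\|\bg\|).
\]
By Gronwall's lemma, this moves the path by at most $\kappa/N$, outside an event of probability $e^{-\Omega(N)}$. It therefore suffices to treat the modified path, which we call $\bx_t$ for the rest of this section. The event
\[
\mathcal G:=\{\|\bg\|+\|\BW\|_T\le M,\ \|\bx\|_T\le r_1\}
\]
has probability $1-e^{-\Omega(N)}$.

\subsection{Limit points}
The path $\bx$ is a rotation equivariant function of $(\bg,\BW,\bs^1)$. By Gronwall's lemma it is Lipschitz on bounded sets, uniformly in $N$. So $C_N(s,t)$, $\chi_N(s,t)$ and $H_N(s)$ are observables with $k=1$, and $\bx_s\cdot\bs^2$ is one with $k=2$. Also, for each $\delta>0$ there is $\eta>0$ with
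\begin{equation}\label{modulus}
\P\Big(\sup_{|s-t|\le\eta}\big(|\BW_s-\BW_t|+|\bx_s-\bx_t|\big)>\delta\Big)=e^{-\Omega(N)} .
\end{equation}
For $\BW$ this follows from Doob's inequality and Gaussian concentration on each interval of length $\eta$. For $\bx$ it then follows from the bound on $\bd$.

Pass to a subsequence along which the constants of Corollary \ref{cor:conc} converge for a countable dense set of times. By \eqref{modulus}, the limits extend to continuous functions $C,\chi,H$, and \eqref{conv} holds. In case (b), Corollary \ref{cor:conc} and Lemma \ref{lem:overlap}(i) give in the same way continuous functions $q,\tilde q$ such that, for each $j\ge2$,
\[
\sup_{s\le T}\big|\bx_s\cdot\bs^j-q(s)\ind_{1\sim j}-\tilde q(s)\ind_{1\not\sim j}\big|\to0 .
\]
The probability of $D_n$ is bounded below, by \eqref{GG}, and on $D_n$ the vectors $\bs^2,\dots,\bs^n$ are asymptotically orthonormal. Bessel's inequality gives $(n-1)\tilde q(s)^2\le r_1^2$ for every $n$. So $\tilde q\equiv0$, which proves \eqref{conv-q}. It remains to derive the replica equations.

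\subsection{Integration by parts}
In case (a) let $k=1$, and in case (b) let $k=2$. Write $\E'$ for the expectation conditioned on $A_k$, where $A_1$ is the whole space. As $\P(A_k)$ is bounded below, \eqref{tail} makes all the variables below uniformly integrable under $\E'$. In particular the contribution of $\mathcal G^c$ is always $o(1)$.

For $u\le s$ let $\Gamma(s,u)$ be the Jacobian of the flow, so that
\[
\partial_s\Gamma=\nabla\bd(\bx_s)\,\Gamma,\qquad \partial_u\Gamma=-\Gamma\,\nabla\bd(\bx_u),\qquad \Gamma(u,u)=I .
\]
Put $\Gamma(s,u):=0$ for $u>s$, and $R_N:=\frac1N\Tr\Gamma$. On $\{u\le s\}$, the operator norms of $\Gamma$ and of its two derivatives are at most $e^{\kappa(1+\|\bg\|)}$. By Arzel\`a--Ascoli we may thus assume that $\E'R_N\to R$ uniformly, with $R$ continuous on $\{u\le s\}$. Shifting $\BW$ in the direction $u\mapsto(u\wedge t)\bv$ moves $\bx_s$ at rate $\int_0^t\Gamma(s,u)\bv\,du$. Integration by parts in $\BW$ therefore gives $\E'\chi_N(s,t)=\int_0^t\E'R_N(s,u)du$, and so
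\begin{equation}\label{chi}
\chi(s,t)=\int_0^tR(s,u)\,du .
\end{equation}

Now fix $s,t\le T$. Let $\by$ be one of $\bx_t$, $\BW_t$ or, in case (b), $\bs^2$. Put $\bz:=\bx_s+\eps\by$, with $|\eps|$ so small that $|\bz|<r_\star$ on $\mathcal G$. By variation of constants,
\[
\partial_\alpha\bz=\beta\int_0^T\Gamma_\eps(u)\nabla\varphi_\alpha(\bx_u)\,du,
\]
where $\Gamma_\eps(u):=\Gamma(s,u)+\eps\Gamma(t,u)$ if $\by=\bx_t$, and $\Gamma_\eps(u):=\Gamma(s,u)$ otherwise. The matrix $\sum_\alpha\nabla\varphi_\alpha(\bx_u)\nabla\varphi_\alpha(\bz)^\top$ always has operator norm at most $\kappa$, and on $\mathcal G$ it equals
\[
\nu'(\bz\cdot\bx_u)\,I+\nu''(\bz\cdot\bx_u)\,\bz\bx_u^\top .
\]
The rank-one part contributes $O(1/N)$ to a normalized trace. Apply \eqref{ibp} to $\Psi=\varphi_\alpha(\bz)$ and sum over $\alpha$, the sum over degrees being dominated as in \eqref{norm}. We obtain
\begin{equation}\label{master}
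\E'h(\bz)=\beta\int_0^T\E'\Big[\ind_{\mathcal G}\,\nu'(\bz\cdot\bx_u)\frac{\Tr\Gamma_\eps(u)}N\Big]du
+\gamma\,\E'\Big[\varphi(\bz)\cdot\Big(\sum_{j\le k}\varphi(\bs^j)-k\varphi(\bs^{k+1})\Big)\Big]+o(1).
\end{equation}

The first term converges, because $\bz\cdot\bx_u$ has a non-random limit on $A_k$ and $\E'R_N\to R$. Consider the second term, and let $z_j$ be the limit of $\bz\cdot\bs^j$ on $A_k$, for $j\le k$. In case (a), $\bz$ and $\bs^2$ are independent given $\bg$. So $|\E\,\varphi(\bz)\cdot\varphi(\bs^2)|^2\le\kappa\,\E\nu(Q_{12})$ by \eqref{sq}, and by Lemma \ref{lem:overlap} the second term tends to $\gamma\nu(z_1)$. In case (b), \eqref{conv-q} and Lemma \ref{lem:overlap} show that $\bz\cdot\bs^3-z_3\ind_{1\sim3}\to0$ on $A_2$, where
\[
\begin{array}{c|ccc}
\by & z_1 & z_2 & z_3\\ \hline
\bx_t & C_o(s)+\eps C_o(t) & q(s)+\eps q(t) & q(s)+\eps q(t)\\
\BW_t & C_o(s) & q(s) & q(s)\\
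\bs^2 & C_o(s)+\eps\qo & q(s)+\eps & q(s)+\eps\qo
\end{array}
\]
By \eqref{GG}, the second term then tends to $\gamma[\nu(z_1)+\nu(z_2)-(2-m)\nu(z_3)]$.

Thus $\E'h(\bx_s+\eps\by)$ converges to an explicit smooth function of $\eps$. Its value at $\eps=0$ is the formula for $H(s)$ in \eqref{A-rep}. By \eqref{norm}, the second derivative of $\E'h(\bx_s+\eps\by)$ in $\eps$ is bounded uniformly in $N$, so the first derivatives at $\eps=0$ converge as well. With $\sA_C,\sA_q$ as in \eqref{A-rep}, this says that
\begin{equation}\label{forces}
\begin{gathered}
\E'[\bx_t\cdot\nabla h(\bx_s)]\to\sA_C(s,t),\qquad \E'[\bs^2\cdot\nabla h(\bx_s)]\to\sA_q(s),\\
\E'[\BW_t\cdot\nabla h(\bx_s)]\to\sA_\chi(s,t):=\beta\int_0^sR(s,u)\nu''(C(s,u))\chi(u,t)\,du .
\end{gathered}
\end{equation}

\subsection{The equations}
Take the inner product of $\bx_s=\bx_0+\int_0^s\bd(\bx_v)dv+\BW_s$ with $\bx_t$, $\bs^2$ and $\BW_t$ in turn. Apply $\E'$ and let $N\to\infty$. By \eqref{forces} and dominated convergence,
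\begin{align*}
C(s,t)&=C(0,t)+\chi(t,s)+\int_0^s\big[\beta\sA_C(v,t)-\mu(v)C(v,t)\big]dv,\\
q(s)&=\qo+\int_0^s\big[\beta\sA_q(v)-\mu(v)q(v)\big]dv,\\
\chi(s,t)&=s\wedge t+\int_0^s\big[\beta\sA_\chi(v,t)-\mu(v)\chi(v,t)\big]dv .
\end{align*}
Since $\chi(t,s)$ is constant in $s\ge t$, the first two lines are the equations for $C$ and $q$ in \eqref{eqs}. Inserting \eqref{chi} in the third line and differentiating in $t<s$ gives the integrated form of the equation for $R$. Finally, the equation for $K$ is the limit of the expectation of \eqref{ito}, with $\mu_N$ in place of $f'$. This proves Proposition \ref{prop:dyn}.\qed

\section{Limiting dynamics: proof of Proposition \ref{prop:id}}\label{sec:id}

Consider two solutions on $[0,T]$. Being continuous, they take values in compact sets on which $f'$, $\nu$, $\sv$ and the relevant derivatives of $\nu$ and $\sv$ are Lipschitz. Let $\Delta(s)$ be the largest difference between their components $R,C,q$ at times up to $s$. Integrate \eqref{eqs}, starting $C(\cdot,t)$ from $K(t)$. The integrands at time $v$ involve only times up to $v$, so $\Delta(s)\le\kappa\int_0^s\Delta(v)dv$. Hence $\Delta\equiv0$, and the two functions $H$ agree as well.

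In case (a), \eqref{A-rep} and \eqref{A-DS} coincide. In case (b) we claim that
\begin{equation}\label{v-form}
\sv(x,y)=\gamma\big[\nu(y)-(1-m)\nu(x)+(x/\qo-y)\nu'(x)\big].
\end{equation}
Indeed, the last condition in \eqref{v-cond} makes the coefficients of $\nu(y)$ and $(y-x)\nu'(x)$ opposite. The difference of the first two conditions then shows that the former is $\gamma$, since $\theta(\qo)>0$. Writing $\sv(x,x)=w'\nu(x)+w''x\nu'(x)/\qo$, the remaining conditions are
\[
w'\nu(\qo)+w''\nu'(\qo)=\Es,\qquad w'\nu'(\qo)+w''\big(\nu'(\qo)/\qo+\nu''(\qo)\big)=\Gs .
\]
The determinant is positive by the Cauchy--Schwarz inequality, as $\nu$ is not a monomial. By \eqref{stat} and the formula for $\Es$ in Proposition \ref{prop:crit}, the solution is $(w',w'')=(a,c)$. This proves \eqref{v-form}.

Now take a solution of the replica equations and put $D(s):=q(s)/\qo-C_o(s)$. By \eqref{v-form}, at the point $(q(s),C_o(s))$,
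\[
\sv_x=\gamma\big[(1/\qo-1+m)\nu'(q(s))+D(s)\nu''(q(s))\big],\qquad \sv_y=\gamma\big[\nu'(C_o(s))-\nu'(q(s))\big].
\]
Substituting, we see that \eqref{A-DS} reduces to \eqref{A-rep} as soon as $\beta L=\gamma D$. To prove this identity, note that by \eqref{stat},
\[
\frac1{\qo}-(2-m)+(1-m)\qo=\frac{c\,d(0)}{\gamma^2\qo}=\frac1{\gamma^2\nu'(\qo)} .
\]
The replica equations for $q$ and $C(\cdot,0)$ therefore show that $y=\gamma D$ solves
\[
y'(s)=-\mu(s)y(s)+\beta^2\int_0^sR(s,u)\nu''(C(s,u))y(u)\,du+\beta\,\frac{\nu'(q(s))}{\nu'(\qo)},\qquad y(0)=0 .
\]
By the equation for $R$ and Fubini's theorem, so does $y=\beta L$. This linear equation has a unique solution, by Gronwall's lemma.\qed

\section{The critical point: proof of Proposition \ref{prop:crit}}\label{sec:crit}

This section does not involve the dynamics. We use the following upper bound. Let $\xi(x)=\sum_{p\ge1}c_px^p$, with $c_p\ge0$, have radius of convergence larger than $\varrho^2$. Let $X$ be a centered Gaussian field with covariance $\xi(\bu\cdot\bu')/N$ on the sphere of radius $\varrho$ in $\R^N$ or $\R^{N-1}$. For $x_0\in[0,\varrho^2)$ and $\hat d:=c+a(\varrho^2-x_0)$,
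\begin{equation}\label{GS}
\limsup_{N\to\infty}\E\max X\le\frac12\Big[c\,\xi'(\varrho^2)+a\big(\xi(\varrho^2)-\xi(x_0)\big)+\frac{x_0}{\hat d}+\frac1a\log\frac{\hat d}c\Big].
\end{equation}
After rescaling, this is the zero-temperature Parisi formula \cite[Theorem 1]{CS} (see also \cite{JT}), tested on the step function $a\ind_{[x_0,\varrho^2)}$. The linear term of $\xi$ plays the role of the external field. Faster decay of the $c_p$ is not needed, as one may truncate $\xi$ and bound the remainder as in \eqref{norm}.

\subsection{The barycenter}
We saw after \eqref{GG} that $1/w$ is tight. Given $(\bg,\bs^1)$, let $\bt^1,\bt^2,\dots$ be independent samples from the Gibbs measure conditioned on $\{\bx:\bx\cdot\bs^1>\qo/2\}$. Their conditional mean is $\bm\ne0$, and we denote their conditional covariance matrix by $\Lambda$. For any measurable set $\mathcal E$ and $\eta>0$,
\begin{equation}\label{transfer}
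\P\big((\bg,\bt^1,\dots,\bt^k)\in\mathcal E\big)\le\P(w<\eta)+\eta^{-k}\,\P\big((\bg,\bs^2,\dots,\bs^{k+1})\in\mathcal E,\ A_{k+1}\big).
\end{equation}
So a statement that holds with high probability for $k$ mutually related Gibbs samples also holds with high probability for $\bt^1,\dots,\bt^k$. In particular $\bt^1\cdot\bt^2\to\qo$. Averaging over $\bt^2$, and then over $\bt^1$, gives $\bt^1\cdot\bm\to\qo$ and $|\bm|^2\to\qo$. Consequently, with $\bn:=\qs\bm/|\bm|$ and $\bar\bt:=\frac1k\sum_{j\le k}\bt^j$,
\begin{equation}\label{bary}
|\bn-\bm|\to0,\qquad |\bar\bt-\bn|^2\to\frac{1-\qo}k,\qquad
\Tr\Lambda^2=\E\big[\big((\bt^1-\bm)\cdot(\bt^2-\bm)\big)^2\,\big|\,\bg,\bs^1\big]\to0 .
\end{equation}

\begin{lem}\label{lem:ray}
For $t\in[0,1]$ we have $h(t\bn)\to\se(t):=a\nu(t\qo)+ct\nu'(t\qo)$. Moreover $\se(1)=\Es$ and $|\nabla h(\bn)-\Gs\bn|\to0$.
\end{lem}

\begin{proof}
Let $\bar\bs:=\frac1k\sum_{j\le k}\bs^j$. On $A_k$ all the overlaps $Q_{ij}$, $i<j\le k$, tend to $\qo$. By Corollary \ref{cor:conc}, on $A_k$ the observable $h(t\bar\bs)$ is within $o_\P(1)$ of $\E[h(t\bar\bs)\mid A_k]$. By \eqref{mean}, Lemma \ref{lem:overlap} and \eqref{GG}, this mean tends to
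\[
\se_k(t):=\gamma\Big[k\,\nu\Big(t\qo+t\,\frac{1-\qo}k\Big)-(k-m)\nu(t\qo)\Big].
\]
Hence $h(t\bar\bt)\to\se_k(t)$, by \eqref{transfer}. As $k\to\infty$ we have $\se_k(t)\to\se(t)$, so \eqref{bary} and \eqref{norm} give $h(t\bn)\to\se(t)$.

In particular $\Es\ge\se(1)$. The reverse inequality is \eqref{GS} for $\xi=\nu$, $\varrho=\qs$ and $x_0=0$, in view of \eqref{stat}. Thus $\bn$ maximizes $h$ on $\qs\Sp$ up to $o_\P(1)$. The Hessian of $h$ is bounded with high probability, so the tangential part of $\nabla h(\bn)$ tends to zero. The same bound allows us to differentiate the limit $h(t\bn)\to\se(t)$ at $t=1$. By \eqref{stat},
\[
\bn\cdot\nabla h(\bn)\to\se'(1)=d(0)\nu'(\qo)+c\qo\nu''(\qo)=\qo\Gs .\qedhere
\]
\end{proof}

\subsection{An energy gap around the barycenter}

\begin{lem}\label{lem:gap}
For every $t\in(0,1)$,
\[
\max\{h(\bx):\bx\in\qs\Sp,\ \bx\cdot\bn=t\qo\}\le\Es+\frac{a}{2\gamma^2}\,\phi_P(t\qo)+o_\P(1).
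\]
\end{lem}

\begin{proof}
Put $\varrho^2:=\qo(1-t^2)$, $\hat d:=d(t\qo)$ and $\omega:=ct/\hat d$. For $\bv\in\qs\Sp$, and $\bu\perp\bv$ with $|\bu|=\varrho$, define
\[
X_{\bv}(\bu):=h(t\bv+\bu)-h(t\bv)-\omega\,\bu\cdot\nabla h(\bv).
\]

\emph{Step 1: non-random $\bv$.} The field $X_{\bv}$ is centered Gaussian, with covariance $\xi(\bu\cdot\bu')/N$ for
\[
\xi(x):=\nu(t^2\qo+x)-\nu(t^2\qo)-\lambda x,\qquad \lambda:=2\omega\nu'(t\qo)-\omega^2\nu'(\qo).
\]
Its coefficients are non-negative, because $\lambda\le\nu'(t\qo)^2/\nu'(\qo)\le\nu'(t^2\qo)$. Apply \eqref{GS} with $x_0:=\qo t(1-t)$, for which the two definitions of $\hat d$ agree. We get $\limsup\E\max X_{\bv}\le P$, where
\[
2P:=\Es-a\nu(t\qo)-\lambda\hat d+\frac{x_0}{\hat d}+\frac1a\log\frac{\hat d}c .
\]
By the first identity in \eqref{stat},
\[
-\lambda\hat d+\frac{x_0}{\hat d}=-2ct\nu'(t\qo)+\frac{ct^2\qo}{\hat d\,d(0)}+\frac{\qo t(1-t)}{\hat d}=-2ct\nu'(t\qo)+\frac{t\qo}{d(0)} .
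\]
Since $\Es=\frac1a\log(d(0)/c)$, comparison with \eqref{phi} yields
\begin{equation}\label{P}
P+\se(t)=\Es+\frac a{2\gamma^2}\,\phi_P(t\qo).
\end{equation}

\emph{Step 2: $\bv$ built from Gibbs samples.} Fix $k$ and $\bs\in\Sp^k$ with $\bar\bs\ne0$, and let $\bv:=\qs\bar\bs/|\bar\bs|$. Define
\[
Y_{\bs}(\bg):=\max\{X_{\bv}(\bu):|\bu|=\varrho,\ \bu\perp\bs^1,\dots,\bs^k\}.
\]
This is a maximum of linear functions of $\bg$, and it is $\kappa$-Lipschitz by \eqref{norm}. The law $\P^{\bs}$ is invariant under the orthogonal maps that fix $\bs^1,\dots,\bs^k$. For $\bu$ as above, this gives $\E^{\bs}[\bu\cdot\nabla h(\bv)]=0$ and $\E^{\bs}(\bu\cdot\bs^{k+1})^2\le1/(N-k)$. By \eqref{mean}, therefore,
\[
|\E^{\bs}X_{\bv}(\bu)|\le\gamma k\nu'(1)(N-k)^{-1/2} .
\]
Lemma \ref{lem:lc}(c) and Step 1 now show that, uniformly in $\bs$,
\[
\E^{\bs}Y_{\bs}\le\E^{\bs}Y_{\bs}(\bg-\E^{\bs}\bg)+\max_{\bu}\E^{\bs}X_{\bv}(\bu)\le P+o(1).
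\]
By Lemma \ref{lem:lc}(a), $Y_{\bs}\le P+o_\P(1)$ when $\bs$ consists of $k$ Gibbs samples. By \eqref{transfer}, also $Y_{\bt}\le P+o_\P(1)$ for $\bt=(\bt^1,\dots,\bt^k)$.

\emph{Step 3: $\bv=\bn$.} Let $t\bn+\bu_*$ attain the maximum in the lemma, with $\bu_*$ a measurable function of $(\bg,\bs^1)$. Then $|\bu_*|=\varrho$ and $\bu_*\perp\bm$, so by \eqref{bary},
\[
\E[(\bu_*\cdot\bt^j)^2\mid\bg,\bs^1]=\bu_*\cdot\Lambda\bu_*\to0 .
\]
The Gram matrix of $\bt^1,\dots,\bt^k$ has a non-singular limit. Hence $\bu_*$ is within $o_\P(1)$ of a vector of length $\varrho$ orthogonal to all of them. Also, $\qs\bar\bt/|\bar\bt|$ is within $2k^{-1/2}+o_\P(1)$ of $\bn$, by \eqref{bary}. So \eqref{norm} gives $X_{\bn}(\bu_*)\le Y_{\bt}+\kappa k^{-1/2}+o_\P(1)$, with $\kappa$ independent of $k$. As $k$ is arbitrary, $X_{\bn}(\bu_*)\le P+o_\P(1)$. By Lemma \ref{lem:ray}, $h(t\bn)\to\se(t)$ and $\bu_*\cdot\nabla h(\bn)\to0$. Thus $h(t\bn+\bu_*)\le P+\se(t)+o_\P(1)$, and \eqref{P} completes the proof.
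\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:crit}]
We have already shown that $1/w$ is tight and that $\Es=\se(1)=a\nu(\qo)+c\nu'(\qo)$. By strictness, $\phi_P(t\qo)<0$ for every $t\in(0,1)$. So, by Lemmas \ref{lem:ray} and \ref{lem:gap}, with probability tending to one $h(\bn)$ exceeds the maximum of $h$ on the boundary of the cap $\{\bx\in\qs\Sp:\bx\cdot\bn\ge t\qo\}$. This remains true for $t=t_N\uparrow1$ slowly enough. Let $\bxs$ be a maximizer of $h$ on that cap, chosen measurably in $(\bs^1,h)$. With probability tending to one it is an interior point, and hence a critical point of $h$ on $\qs\Sp$. Since $|\bxs-\bn|^2\le2\qo(1-t_N)\to0$, the three limits follow from \eqref{bary}, Lemma \ref{lem:ray} and \eqref{norm}.
\end{proof}

\end{document}
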